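\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[An equivariant Hilbert basis theorem in infinitely many variables]{An equivariant Hilbert basis theorem\\ in infinitely many variables}
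\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equivariant Hilbert basis theorem of Erman, Sam, and Snowden from finite type morphisms to morphisms whose fibers are spaces of infinite tensors, or infinite powers of such spaces. The base scheme and the characteristic are arbitrary. We also show that the corresponding statement for ideals is false, already in finite type.
\end{abstract}

\maketitle

\section{Introduction}

A scheme with a group action is {\bf topologically noetherian} for that action if its stable closed subsets satisfy the descending chain condition. Many uniformity results in algebra and geometry rest on this property. Write $\fS=\bigcup_n \fS_n$ for the infinite symmetric group. The following results are the closest to ours:
\begin{itemize}
\item Cohen \cite{Co1,Co2} showed that a countable power of $\bA^n$ is noetherian up to $\fS$, even at the level of ideals; see also \cite{AH,HS}.
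\item Draisma \cite{Dr} showed that the dual of a polynomial representation of $\GL_\infty$ is topologically noetherian. Eggermont--Snowden \cite{ES} extended this to algebraic representations of the classical groups, and Bik--Danelon--Draisma \cite{BDD} to coefficient rings with noetherian spectrum.
\item In characteristic zero, Chiu--Danelon--Draisma--Eggermont--Farooq \cite{CDDEF} showed that countable powers of $\GL$-varieties are topologically noetherian for $\fS \times \GL_\infty$. Danelon \cite{Da} extended this to algebraic representations of the classical groups, again in characteristic zero.
\item Erman--Sam--Snowden \cite[Theorem~1.1]{ESS} showed that if $X \to S$ is a finite type morphism, equivariant for a group $G$, and $S$ is topologically $G$-noetherian, then so is $X$.
\end{itemize}
The last theorem allows any base but only finitely many new variables. The others allow infinitely many variables, but only over very special bases. Our aim is to remove both restrictions at once.

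Let $H=\bigcup_n H_n$ be one of the split groups $\GL_\infty$, $\Sp_\infty$, $\SO_\infty$, $\Spin_\infty$ over $\bZ$. An {\bf $H$-scheme} is a scheme with compatible actions of the group schemes $H_n$. Let $V$ be the standard representation of $H$; for $\GL_\infty$, let $V$ be the sum of the standard representation and its restricted dual. A {\bf polynomial functor} will mean a strict polynomial functor of bounded degree from finite free modules to finite free modules, such as a finite sum of tensor, symmetric, or divided powers. For such a functor $E$ over $\bZ$, put
\[
\bA(E)=\Spec \Sym(E(V)).
\]
We say that a morphism of $H$-schemes $X \to S$ has {\bf tensor type} if it factors as
\[
X \longrightarrow S \times \bA(E) \longrightarrow S
\]
for some $E$, where the first map is $H$-equivariant and of finite type. If an abstract group $G$ also acts on an $H$-scheme, we call the scheme {\bf $(G,H)$-noetherian} if the closed subsets stable under both $G$ and $H$ satisfy the descending chain condition.

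\begin{theorem} \label{thm:main}
Let $X \to S$ be a morphism of $H$-schemes of tensor type that is also equivariant for a group $G$. If $S$ is $(G,H)$-noetherian then so is $X$.
\end{theorem}

\begin{theorem} \label{thm:power}
Suppose in addition that $X \to S$ is affine, and let $X^\infty=X \times_S X \times_S \cdots$ be the countable fiber power, with $\fS$ permuting the factors. If $S$ is $(G,H)$-noetherian then $X^\infty$ is $(G \times \fS,H)$-noetherian.
\end{theorem}

The group $H$ may act on $S$ in any way. In particular, the functions on $S$ need not be finitely generated up to symmetry, nor form a polynomial representation. No compatibility between $G$ and $H$ is required. The theorem of \cite{ESS} is the case of Theorem~\ref{thm:main} where $E=0$ and $H$ acts trivially. At the other extreme, taking $S$ to be the spectrum of a field leads to the topological statements in the first three items above. Our proofs do not use any of these results.

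Call a representation of $H$ over a field $k$ {\bf algebraic} if it is a subquotient of a finite direct sum of tensor powers of $V \otimes k$. In terms of rings, we obtain the following.

\begin{corollary} \label{cor:algebra}
Let $A \to B$ be an equivariant homomorphism of $k$-algebras with rational actions of $H$, and suppose that $B$ is generated over $A$ by an algebraic representation. If $A$ satisfies the ascending chain condition on $H$-stable radical ideals then so does $B$.
\end{corollary}

\begin{example}
Theorem~\ref{thm:power} goes beyond \cite{ESS} even when $H$ acts trivially. If $S$ is topologically $G$-noetherian and $X$ is a $G$-equivariant vector bundle of finite rank on $S$, then the product of countably many copies of this bundle is topologically noetherian for $G \times \fS$.
\end{example}

It is natural to ask whether the word ``radical'' can be dropped from the theorem of \cite{ESS}, as it can in the theorems of Hilbert and Cohen. It cannot.

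\begin{theorem} \label{thm:ideals}
Let $k$ be a countable algebraically closed field. There exist a group $G$, a homomorphism $G \to \SL_2(k)$, and a $k$-domain $A$ on which $G$ acts, such that:
\begin{enumerate}
\item[(a)] $A$ has exactly four $G$-stable ideals;
\item[(b)] $A[x,y]$, with $G$ acting on the variables through $\SL_2(k)$, has an infinite strictly ascending chain of $G$-stable ideals.
\end{enumerate}
\end{theorem}

Two other natural strengthenings also fail. Tensor type cannot be relaxed to generation by finitely many orbits (Example~\ref{ex:orbits}), and $\fS$, unlike $H$, cannot be allowed to act on the base (Example~\ref{ex:paths}).

\subsection{Overview of proof}

As in \cite{ESS}, noetherian induction reduces the problem to showing that a chain in $X$ stabilizes over some non-empty open subset of $S$. We make this a property of the morphism $X \to S$. It requires no chain condition on $S$, it does not involve $G$, and it is preserved by composition. We can therefore adjoin one variable, or one irreducible representation, at a time. For a representation we adapt the derivative argument of Draisma \cite{Dr}, which was developed into the ``embedding theorem'' in \cite{BDES,BDS}. We carry it out with infinitesimal group elements, so that it makes no demands on the base.

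This freedom is what proves Theorem~\ref{thm:power}. Given a symmetric closed subset $F$ of $X^\infty$, we take $F$ itself as the base, and deduce that a non-empty open part of $F$ is a fiber power. Descriptions of symmetric subvarieties in a similar spirit appear in \cite{NS,CDDEF}.

\subsection{Application}

Iterating Theorem~\ref{thm:power} removes the hypothesis on the characteristic from \cite[Main Theorem]{CDDEF} and \cite[Theorem~1.1]{Da}, and from their versions with several symmetric groups.

\begin{corollary} \label{cor:powers}
Let $R$ be a ring with noetherian spectrum and let $E_1, \ldots, E_r$ be polynomial functors over $\bZ$. Then $\Spec(R) \times \prod_i \bA(E_i)^\infty$ is $(\fS^r,H)$-noetherian. If $M_1, \ldots, M_r$ are algebraic representations over a field of any characteristic, then $\Spec \Sym(\bigoplus_i M_i^{\oplus \infty})$ is $(\fS^r,H)$-noetherian.
\end{corollary}

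\section{Preliminaries from topology}

Two points of an $H$-scheme are {\bf conjugate} if they underlie $K$-points $x$ and $hx$, for some field $K$ and some $h \in H(K)$. This is an equivalence relation. A subset is {\bf stable} if it is a union of equivalence classes, and $HD$ denotes the smallest stable set containing $D$. Over an infinite field $k$, a closed subset is stable if and only if it is preserved by $H(k)$, since $H_n(k)$ is dense in $(H_n)_K$ for every extension $K/k$.

\begin{proposition} \label{prop:stable}
Let $\pi \colon X \to S$ be a morphism of $H$-schemes.
\begin{enumerate}
\item[(a)] Images and preimages of stable sets are stable, and $\pi^{-1}(HO)=H\pi^{-1}(O)$ for $O \subset S$.
\item[(b)] If $D \subset X$ is open then so is $HD$. The closure and interior of a stable set are stable. A stable locally closed subset, with its reduced structure, is an $H$-scheme.
\item[(c)] If $D, D' \subset X$ are open then $HD \cap HD'=H(D \cap D')$.
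\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is clear on field-valued points. Let $a_n,p_n \colon H_n \times X \to X$ be the action and the projection. Then $HD=\bigcup_n p_n(a_n^{-1}D)$, which is open because $p_n$ is smooth. If an open set $D$ misses a stable set then so does $HD$. Thus closures, and hence interiors, of stable sets are stable. The last claim in (b) holds because $H_n \times T$ is reduced when $T$ is.

For (c), let $x \in HD \cap HD'$. For large $n$, the open sets $a_n^{-1}D$ and $a_n^{-1}D'$ both meet $p_n^{-1}(x)$. This fiber is irreducible, so it meets $a_n^{-1}(D \cap D')$. The other inclusion is clear.
\end{proof}

\section{Generic stabilization}

Let $\pi \colon X \to S$ be a morphism of $H$-schemes. A {\bf family} in $X$ is a non-empty collection $\cZ$ of stable closed subsets such that any two members contain a common member. For example, a descending chain is a family. Write $Z_\infty$ for the intersection of all members. We say that $\cZ$ {\bf stabilizes on} a subset $D \subset X$ if $Z \cap D=Z_\infty \cap D$ for some $Z \in \cZ$. It then stabilizes on $HD$, as $Z \setminus Z_\infty$ is stable. If it stabilizes on two sets then it does so on their union. We say that $\cZ$ {\bf stabilizes over} $O \subset S$ if it stabilizes on $\pi^{-1}(O)$.

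A family {\bf stabilizes generically} if every non-empty stable subset $T \subset S$ has a non-empty relatively open subset $O$ over which the family stabilizes. It suffices to test closed $T$, and $O$ can always be taken to be stable. If $\cZ$ stabilizes generically, then the open subsets of $S$ over which it stabilizes have dense union: otherwise, take $T$ to be the complement of the closure of this union. We call $\pi$ {\bf generically noetherian} if every family in $X$ stabilizes generically.

\begin{proposition} \label{prop:ascent}
Suppose that $\pi$ is also $G$-equivariant and that $S$ is $(G,H)$-noetherian. If a family $\cZ$ of $G$-stable sets stabilizes generically, then it stabilizes on $X$.
\end{proposition}

\begin{proof}
For $Z \in \cZ$, the closure $F_Z$ of $\pi(Z \setminus Z_\infty)$ is stable under $G$ and $H$. Choose $Z_0$ with $F=F_{Z_0}$ minimal, so that $F_Z=F$ for all $Z \subset Z_0$ in $\cZ$. If $F$ is non-empty then, for some such $Z$, the set $\pi(Z \setminus Z_\infty)$ misses a non-empty open subset of $F$. This contradicts its density in $F$. So $F$ is empty and $Z_0=Z_\infty$.
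\end{proof}

\begin{proposition} \label{prop:compose}
If $\rho \colon X \to Y$ and $\pi \colon Y \to S$ are generically noetherian then so is $\pi\rho$.
\end{proposition}

\begin{proof}
Let $\cZ$ be a family in $X$ and let $T \subset S$ be non-empty, stable, and closed. Intersecting with the preimage of $T$, we may assume that all members of $\cZ$ lie over $T$. The closures $F_Z$ of the sets $\rho(Z \setminus Z_\infty)$ form a family in $Y$. So there are a non-empty stable open subset $O$ of $T$ and $Z_0 \in \cZ$ such that $F=F_Z \cap \pi^{-1}(O)$ is independent of $Z \subset Z_0$. The set $F$ is stable and is open in each such $F_Z$, so $\rho(Z \setminus Z_\infty) \cap F$ is dense in $F$. Since $\rho$ is generically noetherian, this forces $F$ to be empty, as in the previous proof. Thus $Z_0$ and $Z_\infty$ agree over $O$.
\end{proof}

\begin{proposition} \label{prop:finite}
A finite type morphism of $H$-schemes is generically noetherian.
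\end{proposition}

\begin{proof}
We may assume that $H$ acts trivially, since this only enlarges the class of stable sets. Over an affine open subset of $S$, the scheme $X$ is a finite union of open sets, each of which is closed in an affine space over the base. By shrinking the open subset of $T$ finitely many times, we reduce to $X=\bA^n_S$, and by Proposition~\ref{prop:compose} to $X=\bA^1_S$. We may also assume that $T=S$ is reduced.

Consider triples consisting of an affine open set $\Spec A \subset S$, a member $Z \in \cZ$, and a non-zero $f \in A[x]$ vanishing on the part of $Z$ over $\Spec A$. If there are none then every member of $\cZ$ equals $X$. Otherwise choose a triple with $\deg f$ minimal. Inverting the leading coefficient of $f$, which is not nilpotent, we may assume that $f$ is monic. If $f' \in A[x]$ vanishes on a member $Z' \subset Z$ then so does its remainder modulo $f$, and this remainder is zero by minimality. Hence every such $Z'$ equals the zero locus of $f$ over $\Spec A$.
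\end{proof}

Propositions~\ref{prop:ascent} and~\ref{prop:finite} together reprove \cite[Theorem~1.1]{ESS}.

\section{Adjoining tensors}

In this section $H=\Sp_\infty$, and we work over a ring $k$ that is either $\bZ$ or $\bF_p$. Let $k_0$ be its fraction field. We write $V=\bigcup_n V_n$, where $V_n=k^{2n}$ carries the standard symplectic form. For a polynomial functor $E$ over $k$ and finite free modules $U$ and $W$, let $\varphi=(s_{ij})$ be the generic linear map from $U$ to $W$. Expanding in monomials in the $s_{ij}$, write
\[
E(\varphi)=\sum_\mu s^\mu E_\mu, \qquad E_\mu \in \Hom(E(U),E(W)).
\]
We collect some standard facts.

\begin{lemma} \label{lem:functor}
Let $E$ be a homogeneous polynomial functor of degree $d \ge 1$.
\begin{enumerate}
\item[(a)] We have $E(U \oplus W)=E^U(W) \oplus E(W)$, where $E^U(W)$ is the kernel of the map induced by the projection onto $W$. For fixed $U$, the polynomial functor $E^U$ has degree $<d$, and $E(U) \subset E^U(W)$.
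\item[(b)] For $n \ge d$, the module $E(k^n)$ is spanned by the $E(W_0)$, where $W_0 \subset k^n$ runs over the coordinate submodules of rank $d$.
\item[(c)] $E$ has a finite filtration whose successive quotients $L$ have free values and are such that $L \otimes k_0$ is simple.
\item[(d)] For such an $L$, the maps $L_\mu$ span $\Hom(L(U),L(W)) \otimes k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the weight decomposition. For (c), intersect $E$ with a composition series of $E \otimes k_0$. For $n \ge d$, the space $L(k^n) \otimes k_0$ is a simple module over the Schur algebra \cite[Theorem~3.2]{FS}, and it is absolutely simple \cite[II.2.8--2.9]{Ja}. By Burnside's theorem, the Schur algebra surjects onto its endomorphism algebra. This is (d) for $U=W=k^n$. The general case follows by writing $U$ and $W$ as summands of $k^n$.
\end{proof}

Fix $E$ homogeneous of degree $d \ge 1$ and a subfunctor $E'$ such that $L=E/E'$ is as in (c). Let $S \to \bA(E')$ be a morphism of $H$-schemes, and consider
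\begin{equation} \label{eq:bundle}
\pi \colon X=S \times_{\bA(E')} \bA(E) \longrightarrow S.
\end{equation}
The preimage of an affine open set $\Spec A \subset S$ is $\Spec B$, where $B$ is a polynomial ring over $A$ on lifts to $E(V)$ of a basis of $L(V)$. Degrees of elements of $B$ refer to these variables. We use the same symbol for an element of $E(V)$ and its image in $B$; elements of $E'(V)$ map into $A$.

For $U=V_n$, let $W \subset V$ be the orthogonal complement of $U$. Then $\Sp(W) \cong \Sp_\infty$, and the inclusion $E^U(W) \subset E(V)$ gives an $\Sp(W)$-equivariant morphism
\[
\rho_U \colon X \longrightarrow S \times_k \Spec \Sym(E^U(W)).
\]

\begin{proposition} \label{prop:embed}
Suppose that $S$ is flat over $k$. Let $Z_0 \subset X$ be stable and closed, and let $f \in B$ have positive degree and vanish on $Z_0 \cap \Spec B$. Then there are $U=V_n$ and a non-zero $h \in B$ with $\deg h<\deg f$ such that, for every closed subset $Z \subset Z_0$,
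\[
Z \cap D(h)=Z_0 \cap D(h) \cap \rho_U^{-1}\big(\ol{\rho_U(Z)}\big).
\]
Here $D(h) \subset \Spec B$ is the locus where $h$ does not vanish.
\end{proposition}

\begin{proof}
Let $I \subset B$ be the radical ideal of $Z_0 \cap \Spec B$. Choose $U=V_n$ so that $f \in A[x_1, \ldots, x_r]$, where $x_1, \ldots, x_r \in E(U)$ lift a basis $\ol{x}_1, \ldots, \ol{x}_r$ of $L(U)$. Write $f=F(x_1^q, \ldots, x_r^q)$, where $q=1$ if $k=\bZ$, and $q$ is the largest possible power of $p$ if $k=\bF_p$. Put
\[
h_i=(\partial_i F)(x_1^q, \ldots, x_r^q).
\]
Some $h_i$ is non-zero, by flatness if $k=\bZ$ and by maximality of $q$ otherwise. Say $h_1 \ne 0$. Let $C \subset B$ be the $A$-subalgebra generated by $E^U(W)$. It contains the $x_i$ and the $h_i$.

Let $W_0 \subset W$ be a coordinate submodule of rank $d$, and let $\varphi \colon U \to W_0$ be the generic linear map, defined over $k[s]=k[s_{ij}]$. The endomorphism $\xi$ that equals $\varphi$ on $U$, and equals minus the adjoint of $\varphi$ on $W$, lies in the Lie algebra of $H_m$ for large $m$. Put $\Lambda=k[s][t]/(t^{dq+1})$. As $H_m$ is smooth, there is $g \in H_m(\Lambda)$ with $g \equiv 1+t\xi$ modulo $t^2$. Since $t$ is nilpotent, $g$ acts trivially on the underlying spaces of $X_\Lambda$ and $S_\Lambda$. It therefore induces an automorphism of $B \otimes \Lambda$ that is the identity modulo $t$ and preserves $A \otimes \Lambda$. By Proposition~\ref{prop:stable}(b), it also preserves $I \otimes \Lambda$.

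The composite of $g|_U$ with the projection to $W$ has the form $t\psi$, where $\psi \equiv \varphi$ modulo $t$. By Lemma~\ref{lem:functor}(a) and homogeneity,
\[
gx_i=y_i+t^d E(\psi)x_i, \qquad y_i \in E^U(W) \otimes \Lambda, \qquad y_i \equiv x_i \pmod t.
\]
Thus $(gx_i)^q=y_i^q+t^{dq}(E(\varphi)x_i)^q$. Let $gF$ be obtained by applying $g$ to the coefficients of $F$. Since $t^{dq+1}=0$, Taylor's formula gives
\[
gf=(gF)(y_1^q, \ldots, y_r^q)+t^{dq} \sum_{i} h_i \cdot (E(\varphi)x_i)^q.
\]
The left side lies in $I \otimes \Lambda$, and the first term on the right lies in $C \otimes \Lambda$. Taking the coefficient of $t^{dq}s^{q\mu}$, we obtain
\begin{equation} \label{eq:key}
\sum_i h_i \cdot (E_\mu x_i)^q \in C+I \qquad \text{for all $\mu$.}
\end{equation}

Define $\Theta \colon \Hom(L(U),L(W_0)) \to B/(C+I)$ by $\Theta(\theta)=\sum_i h_i w_i^q$, where $w_i \in E(W_0)$ lifts $\theta(\ol{x}_i)$. This is well defined and additive, because $q$th powers are additive and $E'(V)$ maps into $A$. By \eqref{eq:key}, it kills every $L_\mu$. By Lemma~\ref{lem:functor}(d), we have $N\Theta=0$ for some non-zero $N \in k$, which can be chosen to depend only on $L$ and $U$. Put $h=Nh_1$. Then $h \in C$ is non-zero and $\deg h<\deg f$. Choosing $\theta$ to kill $\ol{x}_i$ for $i>1$, we see that $hw^q \in C+I$ for all $w \in E(W_0)$. By Lemma~\ref{lem:functor}(b), the same holds for all $w \in E(W)$.

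Now $B$ is generated by $C$ and $E(W)$. So for each $b \in B$ there are $e \ge 0$ and $c \in C$ with $h^eb^q \equiv c$ modulo $I$. Given $z \in (Z_0 \setminus Z) \cap D(h)$, choose $b$ vanishing on $Z \cap \Spec B$ but not at $z$. Then $c$ has the same property. Since $c$ is pulled back along $\rho_U$ from a function on the open set lying over $\Spec A$, we have $\rho_U(z) \notin \ol{\rho_U(Z)}$. This proves one inclusion, and the other is clear.
\end{proof}

\begin{proposition} \label{prop:tensor}
For every polynomial functor $E$ and every $H$-scheme $S$ over $k$, the projection $S \times_k \bA(E) \to S$ is generically noetherian.
\end{proposition}

\begin{proof}
We treat $k=\bF_p$ first and then $k=\bZ$. In each case we induct on the degree $d$ of $E$, for all $S$ simultaneously. The case $d=0$ is Proposition~\ref{prop:finite}. Let $d \ge 1$. Split off the part of $E$ of degree $<d$, and filter the rest as in Lemma~\ref{lem:functor}(c). By induction and Proposition~\ref{prop:compose}, it suffices to treat the morphisms \eqref{eq:bundle}. Replacing $S$ with a stable closed subset, we must show that if $S$ is non-empty and reduced then every family $\cZ$ in $X$ stabilizes over a non-empty open set.

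Suppose first that $S$ is not flat over $k$. Then $k=\bZ$, and some non-zero local function is killed by a prime $p$. Hence the interior $S'$ of the locus $p=0$ is non-empty. It is an $H$-scheme over $\bF_p$, and $X_{S'}$ is closed in $S' \times_{\bF_p} \bA(E \otimes \bF_p)$, so the case $k=\bF_p$ applies.

We may thus assume that $S$ is flat over $k$. If no member of $\cZ$ satisfies a non-zero equation over any affine open subset of $S$, then every member equals $X$. Otherwise, let $Z_0 \in \cZ$ satisfy a non-zero equation $f \in B$. We argue by a second induction, on $\deg f$, for all families simultaneously. If $\deg f=0$ then $Z_0$ is empty over the non-empty open set $D(f) \subset S$, and we are done.

If $\deg f>0$, take $U$ and $h$ from Proposition~\ref{prop:embed}. The sets $Z \setminus HD(h)$, for $Z \in \cZ$, form a family, and its member $Z_0 \setminus HD(h)$ satisfies the equation $h$. By the second induction, this family stabilizes over a non-empty stable open set $O_1 \subset S$. Next, the sets $\ol{\rho_U(Z)}$ form a family for the group $\Sp(W)$. Since $E^U$ has degree $<d$, the first induction shows that this family stabilizes over a non-empty open set $O_2 \subset O_1$. By Proposition~\ref{prop:embed}, $\cZ$ stabilizes on $D(h) \cap \pi^{-1}(O_2)$. It therefore stabilizes on
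\[
H\big(D(h) \cap \pi^{-1}(O_2)\big) \supset HD(h) \cap \pi^{-1}(O_2),
\]
where the containment is Proposition~\ref{prop:stable}(c). As $\cZ$ also stabilizes on $\pi^{-1}(O_2) \setminus HD(h)$, it stabilizes over $O_2$.
\end{proof}

\section{Infinite fiber powers}

Let $H$ again be any of our groups. Throughout this section, $X \to S$ is an affine morphism of $H$-schemes satisfying the following condition:
\begin{quote}
$(\ast)$ For every morphism of $H$-schemes $T \to S$, the base change $X_T \to T$ is generically noetherian.
\end{quote}
Write $X^r$ for the $r$th fiber power over $S$, with $X^0=S$, and $p_r \colon X^\infty \to X^r$ for the projection, which is affine. By Proposition~\ref{prop:compose}, each $X^r \to S$ is generically noetherian. For a closed set $F \subset X^\infty$, let $F_r$ be the closure of $p_r(F)$. The preimages of open subsets of the $X^r$ form a basis of the topology of $X^\infty$, so $F=\bigcap_r p_r^{-1}(F_r)$. Below, tuples denote field-valued points, and we enlarge the field whenever necessary.

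\begin{proposition} \label{prop:product}
Let $F \subset X^\infty$ be non-empty, closed, and stable under $H$ and $\fS$. Then there are $r \ge 0$ and an open set $D \subset X^r$ meeting $p_r(F)$ with the following property: if $b \in D$ and $(b,y_i) \in F_{r+1}$ for all $i \ge 1$, then $(b,y_1,y_2,\ldots) \in F$.
\end{proposition}

\begin{proof}
Consider the stable closed sets
\[
Y_n=\{(x,y) \in X^\infty \times_S X \mid (p_n(x),y) \in F_{n+1}\}.
\]
They form a descending chain, by the symmetry of $F$. By $(\ast)$ with $T=X^\infty$, this chain stabilizes over a non-empty open subset $O$ of $F$. Shrinking $O$, we can choose $r$ such that $O=F \cap p_r^{-1}(D)$ for an open set $D \subset X^r$, and such that $Y_n$ and $Y_r$ agree over $O$ for all $n \ge r$.

Suppose that $x=(b,x_{r+1},x_{r+2},\ldots) \in O$ and $(b,y) \in F_{r+1}$. Then $(x,y) \in Y_n$ for all $n$. By symmetry, $(b,y,x_{r+1},\ldots,x_n) \in F_{n+1}$ for all $n>r$, and so $(b,y,x_{r+1},x_{r+2},\ldots) \in O$. Repeating this insertion, we find that if $(b,y_i) \in F_{r+1}$ for all $i$ then $(b,y_1,\ldots,y_m) \in F_{r+m}$ for all $m$. This proves the desired property for $b \in p_r(O)$.

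It remains to show that if $b \in D$ and $(b,y) \in F_{r+1}$ then $b \in p_r(O)$. Define $\Delta \colon X^{r+1} \to X^\infty$ by $\Delta(b,y)=(b,y,y,\ldots)$. By the previous paragraph, the closed set $\Delta^{-1}(F)$ contains $p_{r+1}(O)$. The latter is dense in $F_{r+1} \cap (D \times_S X)$. Hence $\Delta$ maps all of $F_{r+1} \cap (D \times_S X)$ into $F$, and thus into $O$, as required.
\end{proof}

\begin{proposition} \label{prop:power}
Every family $\cZ$ of $\fS$-stable subsets of $X^\infty$ stabilizes generically.
\end{proposition}

\begin{proof}
Since $(\ast)$ is preserved by base change, it suffices to show that the open subsets of $S$ over which $\cZ$ stabilizes have dense union. Call $\Omega \subset X^\infty$ {\bf negligible} if the open sets $O \subset S$ such that $\cZ$ stabilizes on $\Omega \cap p_0^{-1}(O)$ have dense union. We must show that $X^\infty$ is negligible. Subsets and finite unions of negligible sets are negligible. The set $Z_\infty$ is negligible, and so is $X^\infty \setminus Z$ for each $Z \in \cZ$. If $\Omega$ is open and negligible, then $H\Omega$ is negligible by Proposition~\ref{prop:stable}(c), and $\fS\Omega$ is negligible because $\fS$ acts trivially on $S$.

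Let $F$ be the complement of the union of all negligible open sets. It is stable under $H$ and $\fS$, and it is contained in $Z_\infty$. In particular, $F$ is negligible. Moreover, every quasi-compact set disjoint from $F$ is negligible.

We claim that $\Omega_r=p_r^{-1}(X^r \setminus F_r)$ is negligible for each $r$. Let $Q$ run over the quasi-compact open subsets of $X^r \setminus F_r$. Each $p_r^{-1}(Q)$ is quasi-compact and misses $F$, so $p_r^{-1}(HQ)$ is negligible. The sets $X^r \setminus HQ$ form a family with intersection $F_r$, and $X^r \to S$ is generically noetherian. Hence every non-empty open subset of $S$ contains a non-empty open set over which $\Omega_r$ equals $p_r^{-1}(HQ)$ for some $Q$. The claim follows.

Suppose that $F$ is non-empty, and take $r$ and $D$ from Proposition~\ref{prop:product}. That proposition gives
\[
p_r^{-1}(D) \subset F \cup \fS\Omega_{r+1}.
\]
So $p_r^{-1}(D)$ is a negligible open set that meets $F$, which is absurd. Therefore $F$ is empty, and $X^\infty=\Omega_0$ is negligible.
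\end{proof}

\section{Proof of main results}

\begin{lemma} \label{lem:type}
A morphism of tensor type is generically noetherian.
\end{lemma}

\begin{proof}
For $H=\Sp_\infty$, combine Propositions~\ref{prop:compose}, \ref{prop:finite}, and~\ref{prop:tensor}. For the other groups we restrict along a homomorphism, as in \cite{ES}. The maps $\Sp_{2n} \subset \SL_{2n} \subset \GL_{2n}$ and $\SL_{2n} \to \Spin_{4n} \to \SO_{4n}$ give a homomorphism $\Sp_\infty \to H$, under which $V$ restricts to two copies of the standard representation. Since $U \mapsto E(U \oplus U)$ is a polynomial functor, a morphism of tensor type for $H$ has tensor type for $\Sp_\infty$. Every $H$-stable set is $\Sp_\infty$-stable, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A descending chain of closed subsets of $X$, stable under $G$ and $H$, stabilizes generically by Lemma~\ref{lem:type}. It therefore stabilizes, by Proposition~\ref{prop:ascent}.
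\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Tensor type is preserved by equivariant base change, so $(\ast)$ holds by Lemma~\ref{lem:type}. Apply Proposition~\ref{prop:power}, and then Proposition~\ref{prop:ascent} for the group $G \times \fS$, with $\fS$ acting trivially on $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algebra}]
Write the generating representation as a quotient of $M \subset E(V) \otimes k$, where $E$ is a finite sum of tensor powers. By Theorem~\ref{thm:main}, $\Spec(A) \times \bA(E)$ is topologically $H$-noetherian. It surjects equivariantly onto $\Spec(A \otimes_k \Sym M)$, which contains $\Spec B$ as a stable closed subscheme. The descending chain condition passes to equivariant images and to stable closed subsets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Put $S_0=\Spec R$ and $S_i=S_{i-1} \times \bA(E_i)^\infty$. Theorem~\ref{thm:power}, applied to $S_{i-1} \times \bA(E_i) \to S_{i-1}$ with $G=\fS^{i-1}$, shows inductively that $S_i$ is $(\fS^i,H)$-noetherian. The second statement follows by passing to subquotients, as in the previous proof.
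\end{proof}

\section{Counterexamples}

\begin{example} \label{ex:orbits}
Let $M$ be the complex vector space with basis the tensors $e_{i_1} \otimes e_{i_2} \otimes \cdots$ such that $i_j=j$ for $j \gg 0$. It is a rational representation of $\GL_\infty$, generated by $e_1 \otimes e_2 \otimes \cdots$. Thus $\Sym M$ is generated over $\bC$ by a single orbit. Permuting the tensor factors commutes with $\GL_\infty$, and the kernels of the maps from $M$ to its $\fS_n$-coinvariants form a strictly ascending chain of subrepresentations. So $\Spec \Sym M$ is not topologically $\GL_\infty$-noetherian.
\end{example}

\begin{example} \label{ex:paths}
This example is the familiar failure of labelled well-quasi-ordering for paths. Let $S$ be the profinite set of graphs on $\{1,2,\ldots\}$ with no cycles and with all degrees at most two, viewed as an affine scheme over $\bC$. A closed $\fS$-stable subset of $S$ is determined by the isomorphism classes of the finite induced subgraphs of its members. These subgraphs are disjoint unions of paths, which are well-quasi-ordered under induced embedding by Higman's lemma \cite{Hi}. So $S$ is topologically $\fS$-noetherian. However, $S \times_\bC \Spec \bC[x_1,x_2,\ldots]$ is not, for the diagonal action. Indeed, the conditions ``$x_ix_j=0$ whenever $i \ne j$ are at distance at most $n$'' define a strictly descending chain of stable closed subsets.
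\end{example}

We now turn to Theorem~\ref{thm:ideals}. Let $k$ be a countable algebraically closed field, and let $P=kx \oplus ky$ be the standard representation of $\SL_2(k)$.

\begin{lemma} \label{lem:simple}
There are a group $G_0$, a surjection $G_0 \to \SL_2(k)$, and an irreducible representation $N$ of $G_0$ over $k$ such that $N \otimes_k P$ has an infinite strictly ascending chain of subrepresentations.
\end{lemma}

\begin{proof}
Let $K_j \subset k(x,y)$ be the space of homogeneous rational functions of degree $j$. Then $K=K_0$ is a countable field and each $K_j$ is a line over $K$. A non-zero finite dimensional $k$-subspace of $K_{-1}$ has a finite non-empty set of poles on $\bP^1$, so it is not stable under $\SL_2(k)$.

Consider finite dimensional $K$-vector spaces $M$ equipped with a chain of $k$-subspaces $M_1 \subset M_2 \subset \cdots$ whose union is finite dimensional over $k$. Embeddings are the $K$-linear injections $\iota \colon M \to M'$ with $\iota^{-1}(M'_i)=M_i$ for all $i$. This class has countably many isomorphism types and is closed under passing to $K$-subspaces. Any two embeddings $M \to M'$ and $M \to M''$ can be amalgamated, including when $M=0$: take the pushout, with the subspaces $M'_i+M''_i$. By Fra\"iss\'e's theorem \cite[Theorem~7.1.2]{Ho}, there is a countable structure $(M,M_\bullet)$, unique up to isomorphism, with the following two properties:
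\begin{itemize}
\item its finite dimensional $K$-subspaces are, up to isomorphism, exactly the members of the class;
\item every isomorphism between two such subspaces extends to an automorphism of $M$.
\end{itemize}
The first property shows that $M_i \ne M_{i+1}$ for all $i$.

Let $G_0$ be the group of pairs $(\gamma,g)$, where $\gamma \in \SL_2(k)$ and $g$ is a $\gamma$-semilinear bijection of $M$ with $gM_i=M_i$ for all $i$. Twisting the scalar multiplication of $M$ by $\gamma$ preserves the two properties above, so by uniqueness $G_0$ surjects onto $\SL_2(k)$. Put
\[
N=K_1 \otimes_K M=\Hom_K(K_{-1},M).
\]
The map $M \to N \otimes_k P$ given by $m \mapsto (y \otimes m) \otimes x-(x \otimes m) \otimes y$ is injective and $G_0$-equivariant. The images of the $M_i$ give the required chain.

It remains to prove that $N$ is irreducible. For non-zero $v \in N$, put $T(v)=v^{-1}(\bigcup_i M_i)$, a finite dimensional $k$-subspace of $K_{-1}$. We have $T((\gamma,g)v)=\gamma T(v)$. Given non-zero $v,v' \in N$, the two properties of $M$ provide a $K$-linear automorphism $g$ such that the images of $v$ and $gv'$ span their direct sum, as structures. Then
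\begin{equation} \label{eq:sum}
v+gv' \ne 0 \qquad \text{and} \qquad T(v+gv')=T(v) \cap T(v').
\end{equation}
Let $N' \subset N$ be a non-zero subrepresentation, and choose a non-zero $v_0 \in N'$ with $\dim T(v_0)$ minimal. Applying \eqref{eq:sum} to $v_0$ and its translates shows that $T(v_0)$ is stable under $\SL_2(k)$. Hence $T(v_0)=0$. By the second property of $M$, all non-zero $v$ with $T(v)=0$ lie in one orbit, so they all belong to $N'$. Finally, for any non-zero $v \in N$, \eqref{eq:sum} gives $g$ with $v+gv_0 \in N'$. Thus $v \in N'$.
\end{proof}

\begin{lemma} \label{lem:domain}
Let $\epsilon \colon A \to \ol{A}$ be a $G$-equivariant surjection of $k$-algebras, with $A$ a domain. There are a group $G' \supset G$ with a retraction $G' \to G$, a domain $A' \supset A$ with a $G'$-action extending the $G$-action on $A$, and a $G'$-equivariant extension $\epsilon' \colon A' \to \ol{A}$, such that every $G'$-stable ideal of $A'$ containing a non-zero element of $A$ contains $\ker \epsilon$.
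\end{lemma}

\begin{proof}
Let $G'$ be the free product of $G$ with the free group on symbols $t_{a,b}$, indexed by non-zero $a \in \ker \epsilon$ and non-zero $b \in A$. The retraction kills the $t_{a,b}$. Let $C$ be the tensor product over $k$ of the copies $gA$ of $A$, indexed by $gG \in G'/G$, with its natural $G'$-action. Put
\[
A'=C[u_{g,a,b}]\big/\big(g(a)-u_{g,a,b} \cdot gt_{a,b}(b)\big),
\]
where $g$ runs over $G'$. The group $G'$ acts on the variables by $g'u_{g,a,b}=u_{g'g,a,b}$. Define $\epsilon'(g(c))=g\epsilon(c)$ for $c \in A$, and $\epsilon'(u_{g,a,b})=0$. The statement about ideals follows from the relations $a=u_{1,a,b} \cdot t_{a,b}(b)$.

We must show that $A'$ is a domain containing $A$. The graph with vertex set $G'/G$, and with an edge from $gG$ to $gt_{a,b}G$ for each triple $(g,a,b)$, is the Bass--Serre tree of $G'$ \cite[I.5]{Se}. The ring $A'$ is the direct limit of the analogous rings attached to the finite subtrees containing the vertex $G$. Adding a leaf replaces such a ring $D$ by $R[u]/(\beta u-\alpha)$, where $R=D \otimes_k A$, and $\alpha$ and $\beta$ are non-zero elements taken one from each tensor factor. Inductively, $D$ is a domain into which the copies of $A$ at its vertices inject. Then $R$ is a domain, as $k$ is algebraically closed, and $\alpha$ is a non-zerodivisor modulo $\beta$.

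If $\beta f=(\beta u-\alpha)f'$ in $R[u]$, it follows that $\beta$ divides $f'$, and so $\beta u-\alpha$ divides $f$. Thus $\beta$ is a non-zerodivisor on $R[u]/(\beta u-\alpha)$. This ring is therefore the subring $R[\alpha/\beta]$ of $R[1/\beta]$, which is a domain containing $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Take $G_0$ and $N$ from Lemma~\ref{lem:simple}, and let $\ol{A}=k \oplus N$ with $N^2=0$. This ring has exactly three $G_0$-stable ideals. Starting from $\Sym N \to \ol{A}$, apply Lemma~\ref{lem:domain} repeatedly and take the union. We obtain a group $G$ surjecting onto $G_0$, a domain $A$ on which $G$ acts, and an equivariant surjection $A \to \ol{A}$ whose kernel is contained in every non-zero $G$-stable ideal. The kernel is non-zero, as $\ol{A}$ is not a domain. This proves (a).

A subrepresentation of $N \otimes_k P=Nx \oplus Ny$ generates a $G$-stable ideal of $\ol{A}[x,y]$, and it is the degree one part of that ideal. Lemma~\ref{lem:simple} therefore gives an infinite strictly ascending chain of $G$-stable ideals in $\ol{A}[x,y]$. Their preimages in $A[x,y]$ prove (b).
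\end{proof}

\end{document}
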